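\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BV}{\mathrm{B}(V)}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calR}{\mathscr{R}^+}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
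\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Crystabelline representations of $\GL_2(\Qp)$]
{On the crystabelline representations of $\GL_2(\Qp)$:
an elementary proof of the Berger--Breuil theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Breuil proved that the unitary Banach representation $\BV$ of
$\GL_2(\Qp)$ attached to an absolutely irreducible, $\varphi$-semisimple,
crystabelline representation $V$ of dimension $2$ is nonzero, topologically
irreducible and admissible. We give a short proof which uses neither
$(\varphi,\Gamma)$-modules nor reduction modulo $p$. Non-vanishing comes from the
residual finiteness of a discrete subgroup of $\GL_2(\Qp)$. The other two
properties come from a $2\times2$ determinant of power series. The hypothesis of
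$\varphi$-semisimplicity is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Let $p$ be a prime and let $V$ be an absolutely irreducible two-dimensional
$p$-adic representation of $\mathrm{Gal}(\Qpbar/\Qp)$ which is crystabelline, that
is, crystalline over some abelian extension of $\Qp$. Its Hodge--Tate weights and
its Weil representation determine a locally algebraic principal series
$\pi=\mathrm{Alg}(V)\otimes\mathrm{Lisse}(V)$ of $G=\GL_2(\Qp)$. The Banach
representation $\BV$ is the completion of $\pi$ along a finitely generated
integral $G$-submodule which spans it \cite[\S1.1]{BB}. This definition gives no
control on the size of $\BV$. The submodule could be all of $\pi$, in which case
$\BV=0$, or the completion could be too large to be admissible.

Breuil \cite{Br1,Br2} excluded both possibilities for crystalline $V$ of small
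weight by computing modulo $p$. The general case is the main theorem of Berger and
Breuil \cite{BB}. Following a strategy of Colmez \cite{Co2}, they identify the
dual of $\BV$ with a projective limit built from the $(\varphi,\Gamma)$-module of
$V$. This requires the overconvergence of that module, its comparison with
$\mathrm{D}_{\mathrm{cris}}(V)$, and a theory of Wach modules for crystabelline
representations. Direct constructions of invariant norms have since been found
under restrictions on the weight and the ramification \cite{Vi,KdS,AKdS,As}, and
patching recovers part of the theorem \cite[\S5]{CEGGPS}. All the proofs of the
full statement that we know of rely on $(\varphi,\Gamma)$-modules. In this article
we prove it by working with $\pi$ alone.

\begin{maintheo}
Let $V$ be an absolutely irreducible crystabelline representation of
$\mathrm{Gal}(\Qpbar/\Qp)$ of dimension $2$. Then $\BV$ is nonzero, topologically
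irreducible and admissible.
\end{maintheo}

In \cite{BB}, $V$ is also assumed to be $\varphi$-semisimple. The remaining case
is due to Pa\v{s}k\=unas \cite{Pa} for $p>2$; see also \cite[\S3.3]{CDP}. Here one
argument covers all primes, weights and conductors, and this case too.

The proof has two parts. In the first (\S\S\ref{coker}--\ref{noinv}), we write
$\pi$ as the cokernel of an operator $1-U$ on a compact induction $A$. If $\BV$
were zero, $1-U$ would have dense image in the completion $\Ahat$. A surjective
endomorphism of a finite-dimensional space is bijective, and a residually finite
discrete subgroup of $G$ transfers this fact to $\Ahat$. So $1-U$ would be
invertible. Its inverse would then commute with the whole of $G$, and a short
computation rules this out.

In the second part (\S\ref{forms}), a bounded linear form on $\pi$ gives two power
series. Their orders of growth add up to the difference $h$ of the Hodge--Tate
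weights. The determinant of two such pairs is divisible by $\log(1+X)^h$ up to a
fixed polynomial, and the quotient is therefore bounded. Cramer's rule then gives
the finiteness from which admissibility and irreducibility follow.

Several ingredients have a history. The approach to $\pi$ by compact induction is
that of \cite{Br1}. The estimates of \S\ref{noinv} are a rank one form of those
behind the $p$-adic Satake isomorphism of Schneider and Teitelbaum \cite{ST06};
the gain of a power of $p$ from a sum of equal terms is also used in \cite{KdS}.
Proposition \ref{finite} is a Banach version of the classical proof of Kaplansky's
direct finiteness property for residually finite groups (see \cite{ES}), and
discrete groups like ours go back to Ihara \cite{Ih}. The two power series, the
intertwining integral which relates them, and the last step in the proof of
admissibility come from \cite[\S5]{BB}. Comparing the growth of a determinant with
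its zeros is a device of Perrin-Riou \cite{PR}, and our use of $\psi$ imitates
Colmez's study of $\psi$-stable lattices \cite{Co1}. What appears to be new is the
use of direct finiteness to produce invariant norms, and the observation that the
determinant can replace the $(\varphi,\Gamma)$-module.

No result of the works just listed is used in the proof. We rely only on the
reducibility criterion for smooth principal series, the Bruhat--Tits tree, the
Hahn--Banach theorem, and basic facts on $p$-adic power series.

\subsection{Notation}

The coefficient field $L$ is a finite extension of $\Qp$, with ring of integers
$\OL$. We normalize $\val(p)=1$ and $|p|=p^{-1}$, and we write $\nu$ for the
character $x\mapsto p^{-\val(x)}$ of $\Qp^\times$ with values in $L^\times$. Put
$K=\GL_2(\Zp)$ and
\[
t_{x,n}=\begin{pmatrix}p^n&x\\0&1\end{pmatrix},\qquad t=t_{0,1},\qquad
w=\begin{pmatrix}0&1\\p&0\end{pmatrix}.
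\]
An element $g=\smat abcd$ of $G$ acts on $\mathbf{P}^1(\Qp)$ by
$g(z)=(az+b)/(cz+d)$. Note that $w^2=p$ and that $w$ exchanges $\Zp$ with its
complement.

All seminorms on $L$-vector spaces carrying an action of $G$ are ultrametric with
values in $|L|$. We use the Hahn--Banach theorem in the following form
\cite[\S9]{Sc}: a linear form on a subspace which is bounded by a seminorm extends
to the whole space with the same bound. The dual of a unitary Banach representation
of $G$ is a module over $L\otimes_{\OL}\OL[[K]]$, and the representation is
\emph{admissible} if this module is finitely generated \cite{ST02}.

\section{The representation $\BV$}

In this part we recall the definition of $\BV$ and describe $\pi$ by generators
and relations.

\subsection{Definition of $\BV$}\label{def}

We follow the normalizations of \cite[\S\S2.4, 4.3]{BB}. The three properties in
the theorem are insensitive to a unitary twist and descend from a finite extension
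of $L$. We may therefore assume that $V$ has Hodge--Tate weights $0$ and $h\geq1$
(so $h=k-1$ in \emph{loc.\ cit.}), and that the two smooth characters
$\alpha,\beta$ of $\Qp^\times$ attached to $\mathrm{D}_{\mathrm{cris}}(V)$ take
values in $L^\times$. Put
\[
\alpha_p=\alpha(p)^{-1},\qquad \beta_p=\beta(p)^{-1},\qquad
r=\val(\alpha_p),\qquad s=\val(\beta_p),
\]
and order $\alpha,\beta$ so that $s\leq r$. Weak admissibility and the
irreducibility of $V$ give
\begin{equation}\label{slopes}
r+s=h,\qquad 0<s\leq r<h.
\end{equation}
Nothing else about $V$ will be used. In particular we allow $\alpha=\beta$, which
is the case where $V$ is not $\varphi$-semisimple.

Let $\chi=\beta\alpha^{-1}\nu^{-1}$, and fix $\ell\geq1$ such that $\chi$ is
trivial on $1+p^\ell\Zp$. Let $\sigma$ be the smooth (unnormalized) parabolic
induction of $\alpha\otimes\beta\nu^{-1}$. It is the space of locally constant
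functions $f:\Qp\to L$ such that $f(z)/\chi(z)$ is constant for large $|z|$. Let
$W=\mathrm{Sym}^{h-1}L^2$ be the space of polynomials in $z$ of degree $<h$. The
actions of $g=\smat abcd$ are
\[
(gf)(z)=\alpha(\det g)\,\chi(a-cz)\,f(g^{-1}(z)),\qquad
(gP)(z)=(a-cz)^{h-1}P(g^{-1}(z)).
\]
We put $\pi=\sigma\otimes_LW$ and view $f\otimes P$ as the function $fP$. This is
the representation $\pi(\alpha)$ of \cite{BB}, including in the case
$\alpha=\beta\nu$ where $\sigma$ is reducible.

By \eqref{slopes}, the central character of $\pi$ takes values in $\OL^\times$.
If $\Omega\subset\mathbf{P}^1(\Qp)$ is compact open, multiplication by
$\one_\Omega$ preserves $\pi$, and $g(\one_\Omega f)=\one_{g(\Omega)}\,gf$.
Finally, for $f\in\pi$,
\begin{equation}\label{affine}
(t_{x,n}f)(z)=\lambda^nf\Bigl(\frac{z-x}{p^n}\Bigr),\qquad
\text{where }\lambda=p^h/\beta_p\text{ has valuation }r.
\end{equation}

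\begin{defi}
Let $\|\cdot\|$ be the gauge seminorm of a finitely generated $\OL[G]$-submodule
of $\pi$ which spans $\pi$ over $L$. Then $\BV$ is the Hausdorff completion of
$\pi$ for $\|\cdot\|$.
\end{defi}

Every $G$-invariant seminorm on $\pi$ is bounded on such a submodule, hence is at
most a multiple of $\|\cdot\|$. In particular $\BV$ does not depend on the choice
of the submodule.

Since $W$ is absolutely irreducible and open subgroups of $G$ are Zariski dense,
Burnside's theorem shows that
\begin{equation}\label{burnside}
\text{the image of any open subgroup of $G$ spans $\mathrm{End}_L(W)$.}
\end{equation}

\begin{lemm}\label{norm}
A nonzero $G$-invariant seminorm on $\pi$ is a norm.
\end{lemm}

\begin{proof}
Its kernel is a proper $G$-stable subspace. As $\sigma$ is smooth,
\eqref{burnside} shows that this subspace is stable under
$1\otimes\mathrm{End}_L(W)$. It is thus $\sigma'\otimes W$ for a proper
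subrepresentation $\sigma'$ of $\sigma$. Recall \cite[Theorem 3.3]{JL} that
$\sigma$ is irreducible unless $\chi\in\{1,\nu^{-2}\}$, and that for
$\chi=\nu^{-2}$ its only proper nonzero subrepresentation has codimension $1$. Here
$\val(\chi(p))=1+r-s>0$, so $\chi\neq1$. If $\sigma'\neq0$, then $\chi=\nu^{-2}$,
so $r=s+1$ and $h>1$. We obtain an invariant norm on a twist of $W$ by a character.
This is impossible, because the translates $z-x$ $(x\in\Qp)$ of $z\in W$ are
unbounded.
\end{proof}

\subsection{A presentation of $\pi$}\label{coker}

The aim of this paragraph is to show that $\pi$ is generated by polynomials on
discs, the only relations being those obtained by cutting a disc into $p$ pieces.

Let $H=\Qp^\times\cdot\{\smat abcd\in K: c\in p^\ell\Zp\}$, let $Y=G/H$, and let
$o\in Y$ be the trivial coset. Put $e=\one_{\Zp}\in\sigma$. The group $H$
preserves $\Zp$ and the line $Le$, since $g\in H\cap K$ multiplies $e$ by the unit
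$\alpha(\det g)\chi(a)$. For $y=gH$ we may therefore put
\[
\Omega_y=g(\Zp),\qquad \sigma_y=L\cdot ge\subset\sigma,\qquad
A_y=\sigma_y\otimes W\subset\pi.
\]
Let $A=\bigoplus_{y\in Y}A_y$ be the external direct sum, and write $[y,f]$ for
$f\in A_y$ placed in position $y$. The group $G$ acts by $g[y,f]=[gy,gf]$, and the
map $\pr:A\to\pi$, $[y,f]\mapsto f$, is equivariant.

Let $g=\smat abcd\in G$ and $x\in\Zp$ with $cx+d\neq0$, and put
$m=\val(\det g)-2\val(cx+d)$. Multiplying out gives
\[
g\,t_{x,n}=t_{g(x),n+m}\cdot(cx+d)
\begin{pmatrix}p^{-m}\det(g)/(cx+d)^2&0\\ p^nc/(cx+d)&1\end{pmatrix},
\]
and therefore
\begin{equation}\label{move}
g\,t_{x,n}H=t_{g(x),n+m}H\qquad\text{if }\ p^nc/(cx+d)\in p^\ell\Zp .
\end{equation}

The coset $t_{x,n}H$ depends only on $x$ modulo $p^n$. We call the $p$ cosets
$gt_{x,1}H$ $(x\in\Zp)$ the \emph{children} of $y=gH$. By \eqref{move} applied to
elements of $H$, they do not depend on the choice of $g$. Their discs partition
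$\Omega_y$. The descendants of $gH$ of generation $n\geq0$ are the cosets
$gt_{x,n}H$ with $x\in\Zp$. Define a $G$-equivariant operator on $A$ by
\[
U[y,f]=\sum_{y'\text{ child of }y}[y',\one_{\Omega_{y'}}f].
\]

\begin{prop}\label{pres}
The map $\pr:A\to\pi$ is surjective, with kernel $(1-U)A$.
\end{prop}

\begin{proof}
An element of $\pi$ supported in $\Zp$ is polynomial on small cosets $x+p^n\Zp$,
so it lies in the image. Surjectivity follows, since
$f=\one_{\Zp}f+w(\one_{\Zp}w^{-1}f)$. Clearly $\pr\circ U=\pr$.

Call a coset \emph{standard} if it is a descendant of $o$ or of $wo$. Fix $g\in G$.
On the compact set of $x\in\Zp$ such that $g(x)\in\Zp$, the valuation of $cx+d$ is
bounded. By \eqref{move}, if $n$ is large then $gt_{x,n}H$ is a descendant of $o$
for all these $x$. The same argument for $w^{-1}g$ shows that it is a descendant
of $wo$ for all the other $x\in\Zp$. Hence, for $v\in A$ and $n$ large, $U^nv$ is
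supported on standard cosets.

Applying suitable powers of $U$ to the components of $U^nv$ separately, we find
$v'\equiv v$ modulo $(1-U)A$ which is supported on the descendants of $o$ and $wo$
of a single generation. The discs of these cosets are pairwise disjoint. So
$\pr(v)=0$ forces $v'=0$.
\end{proof}

Define the norm of $e\otimes P\in A_o$ to be the largest absolute value of a
coefficient of $P$. It is $H$-invariant, because $K$ preserves the polynomials with
coefficients in $\OL$ and the central character of $\pi$ is unitary. Transport it
by $G$ to each $A_y$, and give $A$ the maximum norm. The image of the unit ball of
$A$ in $\pi$ is the $\OL[G]$-module generated by the $e\otimes z^j$ with $j<h$. We
may thus take for $\|\cdot\|$ the quotient seminorm on $\pi=A/(1-U)A$.

Let $\Ahat$ be the completion of $A$. The operator $U$ is bounded, as it is
equivariant and $A_o$ is finite-dimensional, so it extends to $\Ahat$. We obtain:

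\begin{coro}\label{dense}
If $\BV=0$, then $1-U:\Ahat\to\Ahat$ has dense image.
\end{coro}

\section{Existence of an invariant norm}

The purpose of this part is to prove that $\BV\neq0$. We show that an equivariant
endomorphism of $\Ahat$ with dense image is invertible, and then that $1-U$ is not
invertible.

\subsection{A discrete subgroup}\label{discrete}

Recall that a group is residually finite if its normal subgroups of finite index
have trivial intersection.

\begin{lemm}\label{gamma}
There is a residually finite subgroup $\Gamma$ of $G$ which acts freely on $Y$ with
finitely many orbits.
\end{lemm}

\begin{proof}
The set $G/\Qp^\times K$ is the set of vertices of a $(p+1)$-regular tree on which
$G$ acts \cite[\S II.1]{Se}. The neighbours of the base vertex $*$ include $w*$ and
are permuted transitively by $\SL_2(\ZZ)$. Choose $\SL_2(\ZZ)$-conjugates
$w_0,\dots,w_p$ of $w$ such that the $w_i*$ are these neighbours. Since $w_i^2=p$,
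the path $*,\ w_{i_1}*,\ w_{i_1}w_{i_2}*,\dots$ backtracks exactly when two
consecutive indices are equal. So the words with no two consecutive indices equal
correspond bijectively to the vertices.

The elements $p^{-n}w_{i_1}\cdots w_{i_{2n}}$ $(n\geq0)$ form a subgroup $\Gamma$
of $\SL_2(\ZZ[1/p])$. By what precedes, it acts simply transitively on the vertices
at even distance from $*$. It is normalized by $w_0$, so it also acts simply
transitively on the other vertices. The map from $Y$ to the set of vertices is
equivariant with finite fibres, so $\Gamma$ acts freely on $Y$ with finitely many
orbits. Reduction modulo the integers prime to $p$ shows that $\Gamma$ is
residually finite.
\end{proof}

\begin{prop}\label{finite}
A continuous $\Gamma$-equivariant endomorphism $\Phi$ of $\Ahat$ with dense image
has a continuous two-sided inverse.
\end{prop}

\begin{proof}
By Lemma \ref{gamma}, $\Ahat$ has an orthonormal basis of the form $(\gamma v_i)$,
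where $\gamma\in\Gamma$ and $i$ runs through a finite set. Choose $v_i'\in\Ahat$
with $\|v_i-\Phi v_i'\|<1$. The formula $S_0(\gamma v_i)=\gamma v_i'$ defines a
continuous $\Gamma$-equivariant operator with $\|1-\Phi S_0\|<1$. Hence
$S=S_0(\Phi S_0)^{-1}$ is continuous and $\Gamma$-equivariant, and $\Phi S=1$.

For a normal subgroup $\Gamma'$ of finite index in $\Gamma$, let $\Ahat(\Gamma')$
be the closed span of the vectors $\gamma v-v$, with $\gamma\in\Gamma'$ and
$v\in\Ahat$. It is stable under $\Phi$ and $S$. The quotient
$\Ahat/\Ahat(\Gamma')$ is finite-dimensional, because the $\gamma v_i$ have only
finitely many images in it. On this quotient $\Phi S=1$ implies $S\Phi=1$. So the
image of $S\Phi-1$ lies in every $\Ahat(\Gamma')$, and it remains to see that these
subspaces have zero intersection.

Let $v=\sum c_{\gamma,i}\,\gamma v_i$ be nonzero. Only finitely many $\gamma$
satisfy $\max_i|c_{\gamma,i}|=\|v\|$. Choose $\Gamma'$ so that they lie in distinct
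cosets. Then one of the sums $\sum_{\gamma\in\Gamma'\gamma_0}c_{\gamma,i}$ has
absolute value $\|v\|$. This sum is a continuous $\Gamma'$-invariant linear form in
$v$, so $v\notin\Ahat(\Gamma')$.
\end{proof}

\subsection{The operator $1-U$}\label{noinv}

The right inverse constructed above commutes a priori only with $\Gamma$. A
two-sided inverse of $1-U$ commutes with $G$, and we now exploit this.

\begin{prop}\label{notinv}
The operator $1-U$ has no continuous two-sided inverse on $\Ahat$.
\end{prop}

\begin{proof}
Let $\Nbar=\smat10{\Qp}1$ and $Y_m=\Nbar t^mH/H$ for $m\in\ZZ$. These sets are
disjoint, since the diagonal entries of an element of $H$ have equal valuations.
Their union is $\{y:0\in\Omega_y\}$: if $g(x)=0$ with $x\in\Zp$, then
$gt_{x,0}\in gH$ is lower triangular. Exactly one child of $\bar nt^mH\in Y_m$ has
$0$ in its disc, namely $\bar nt^{m+1}H\in Y_{m+1}$.

Define a linear form $\phi_m$ on $A$ by $\phi_m[y,f]=f(0)$ if $y\in Y_m$, and
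$\phi_m[y,f]=0$ otherwise. By what we have just said, $\phi_m\circ U=\phi_{m-1}$.
For $\bar n\in\Nbar$ and $f\in A_o$ we have $(\bar nt^mf)(0)=\lambda^mf(0)$. So
$\phi_m$ has norm at most $|\lambda|^m$ and extends to $\Ahat$.

Suppose that $S$ is a continuous inverse of $1-U$, and put
$\theta_m=\phi_m(S[o,e\otimes1])$. From $(1-U)S=1$ we get
\begin{equation}\label{jump}
\theta_0-\theta_{-1}=1,\qquad \theta_m=\theta_{m-1}\quad(m\neq0).
\end{equation}
We shall contradict \eqref{jump} by showing that $\theta_m\to0$ as
$m\to\pm\infty$.

Let $S_y:A_o\to A_y$ be the $y$-component of the restriction of $S$ to $A_o$. As
$A_o$ is finite-dimensional, $\|S_y\|$ tends to $0$ outside finite subsets of $Y$.
Hence $\varepsilon_m=\sup_{y\in Y_m}\|S_y\|$ tends to $0$ as $m\to\pm\infty$. The
bound $|\theta_m|\leq|\lambda|^m\varepsilon_m$ settles the case $m\to+\infty$.

Now let $m<0$. Since $S$ commutes with $G$, the map $S_y$ commutes with an open
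subgroup which fixes $o$ and $y$ and acts trivially on $\sigma_o$ and $\sigma_y$.
By \eqref{burnside}, there is $f_y\in\sigma_y$ such that
\[
S_y(e\otimes P)=f_y\otimes P\qquad\text{for all }P\in W.
\]
Taking $P=1$ gives $\theta_m=\sum_{y\in Y_m}f_y(0)$. To bound $f_y(0)$, we take
$P=z^{h-1}$, which is fixed by $\Nbar$ and by $t$. Write $y=gH$ with $g=\bar nt^m$,
and $f_y=c_y\cdot ge$ with $c_y\in L$. Then
$f_y\otimes z^{h-1}=c_y\cdot g(e\otimes z^{h-1})$ has norm $|c_y|$ in $A_y$. Thus
\[
f_y(0)=c_y\,(p/\beta_p)^m\qquad\text{with}\quad|c_y|\leq\varepsilon_m .
\]
The group $\Nbar\cap H\simeq p^\ell\Zp$ fixes $o$ and $e$. For $\bar n$ in this
group we therefore have $f_{\bar ny}=\bar nf_y$, and so $f_{\bar ny}(0)=f_y(0)$.
Its orbits on $Y_m\simeq\Qp/p^{\ell-m}\Zp$ have $p^{-m}$ elements. The orbit of $y$
thus contributes $p^{-m}f_y(0)=c_y\beta_p^{-m}$ to $\theta_m$. It follows that
$|\theta_m|\leq|\beta_p|^{-m}\varepsilon_m$, which tends to $0$ as $m\to-\infty$.
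\end{proof}

\begin{theo}\label{nonzero}
The space $\BV$ is nonzero, and $\|\cdot\|$ is a norm on $\pi$.
\end{theo}

\begin{proof}
The first assertion follows from Corollary \ref{dense} and Propositions
\ref{finite} and \ref{notinv}. The second then follows from Lemma \ref{norm}.
\end{proof}

\begin{rema}
To prove that $\BV\neq0$ we used only that the central character is unitary and
that $\lambda,\beta_p\in\OL$. The argument is also not specific to $\Qp$. Over a
finite extension, with $W$ a tensor product of symmetric powers, one replaces $p$
by a uniformizer in the matrices and by the order of the residue field in the
counts, and $z^{h-1}$ by the monomial of top degree. The $w_i$ are then conjugates
of $w$ under the maximal compact subgroup, and $\Gamma$ is residually finite
because it is finitely generated and linear. The three conditions become those of
the Breuil--Schneider conjecture for an irreducible principal series of $\GL_2$
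(see \cite{BS} and \cite[\S1.2]{AKdS}). By contrast, the next part does depend on
the base field being $\Qp$.
\end{rema}

\section{Linear forms and power series}\label{forms}

The purpose of this part is to prove a finiteness theorem for bounded linear forms,
and to deduce from it that $\BV$ is irreducible and admissible.

\subsection{Series of finite order}

This paragraph contains the classical $p$-adic analysis that we need.

Let $\calR$ be the ring of series in $L[[X]]$ which converge for $|X|<1$. We regard
them as functions of $T=1+X$, and put $\partial=T\,d/dT$ and $\omega_n=T^{p^n}-1$.
Let $\Lambda=\OL[[X]]$ and $\Lambda_L=\Lambda[1/p]$. The letter $\zeta$ always
denotes a root of unity of $p$-power order. These are the zeros of $\log T$, and
they are simple.

For $m\geq0$, let $|F|_m$ be the supremum of $|F|$ on the disc
$\val(X)\geq1/(p^m(p-1))$ of $\Qpbar$. This norm is multiplicative and
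nondecreasing in $m$. The product $\omega_n=\prod_{\zeta^{p^n}=1}(T-\zeta)$ and the
term of degree $p^m$ of $\log(1+X)$ give
\begin{equation}\label{sizes}
|\omega_n|_m\leq\min(1,p^{m-n}),\qquad |\log T|_m\geq p^{m-1}.
\end{equation}
For $q\geq0$, put $\|F\|_q=\sup_mp^{-mq}|F|_m$. We say that $F$ is \emph{of order}
$q$ if this is finite.

\begin{lemm}\label{division}
Let $F\in\calR$ have a zero of multiplicity $\geq h$ at every $\zeta$. If $F$ is of
order $h$, then $F/(\log T)^h$ lies in $\Lambda_L$, with coefficients bounded by
$p^h\|F\|_h$. If $F$ is of order $q<h$, then $F=0$.
\end{lemm}

\begin{proof}
The quotient $Q=F/(\log T)^h$ has no poles, so it lies in $\calR$. By
\eqref{sizes}, $|Q|_m\leq p^{h+m(q-h)}\|F\|_q$ for all $q$. Now let $m\to\infty$.
\end{proof}

Let $T$ act on $\pi$ by $(Tf)(z)=f(z+1)$. Each element of $\pi$ is killed by
$\omega_n^h$ for large $n$, and $\Lambda/\omega_n^h=\OL[T]/\omega_n^h$. So $\pi$ is
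a $\Lambda$-module, and $\eta\in\Lambda$ acts on any given vector as a polynomial
in $\OL[T]$. In particular $\eta$ does not increase any invariant seminorm. We let
$\Lambda$ act on linear forms by $(\eta\mu)(f)=\mu(\eta f)$. On the dual of $\BV$,
this is the action of the completed group algebra of $N_0=\smat1{\Zp}01$.

Let $\calP=\one_{\Zp}\pi$ be the space of locally polynomial functions of degree
$<h$ on $\Zp$. It is the union of the subspaces $\calP_n$ with bases
\[
e_{x,j,n}(z)=\one_{x+p^n\Zp}(z)\binom{(z-x)/p^n}{j}
\qquad(0\leq x<p^n,\ 0\leq j<h).
\]
We extend linear maps to $\Qpbar$-valued functions without further mention. The
functions $z^j\zeta^z$ on $\Zp$, with $j<h$, span $\calP\otimes_L\Qpbar$.

\begin{lemm}[Amice--V\'elu \cite{AV}, Vishik \cite{Vs}]\label{amice}
Let $0\leq q<h$, and let $\mu$ be a linear form on $\calP$ such that
$|\mu(e_{x,j,n})|\leq Cp^{nq}$ for all $x,j,n$. There is a unique $F\in\calR$ of
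order $q$ such that
\begin{equation}\label{interp}
(\partial^jF)(\zeta)=\mu(z^j\zeta^z)\qquad\text{for all $\zeta$ and all }j<h.
\end{equation}
One has $\|F\|_q\leq p^qC$. For $\eta\in\Lambda$, the series $\eta F$ satisfies
\eqref{interp} for the form $\eta\mu$.
\end{lemm}

\begin{proof}
Uniqueness follows from Lemma \ref{division}. Newton's interpolation formula reads
$f=\sum_{x,j}(T^x\omega_n^jf)(0)\,e_{x,j,n}$ for $f\in\calP_n$. So the polynomial
\[
F_n=\sum_{x,j}\mu(e_{x,j,n})\,T^x\omega_n^j,
\]
whose coefficients are bounded by $Cp^{nq}$, satisfies $\mu(f)=(F_nf)(0)$ on
$\calP_n$. Taking $f=z^j\zeta^z$, we see that $F_n$ satisfies \eqref{interp} at the
roots of $\omega_n$. Hence $F_{n+1}-F_n$ is divisible by the monic integral
polynomial $\omega_n^h$, and the quotient has coefficients bounded by
$Cp^{(n+1)q}$. By \eqref{sizes},
\[
|F_{n+1}-F_n|_m\leq Cp^{(n+1)q}\min(1,p^{h(m-n)}).
\]
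The right-hand side is at most $Cp^{(m+1)q}$, and it tends to $0$ as $n\to\infty$.
So $F=\lim F_n$ exists in $\calR$, satisfies \eqref{interp}, and has
$\|F\|_q\leq p^qC$. The last assertion holds because
$(\eta\mu)(f)=(\eta F_nf)(0)$ on $\calP_n$ and $\eta F\equiv\eta F_n$ modulo
$\omega_n^h$.
\end{proof}

\subsection{The intertwining integral}

Restricting a bounded linear form on $\pi$ to $\calP$ will give a series of order
$r$. The aim of this paragraph is to construct a second map $\calP\to\pi$, which
will give a series of order $s$. Let $\sigma_c\subset\sigma$ be the subspace of
functions with compact support in $\Qp$, and put $u=\chi(p)/p=\alpha_p/\beta_p$.

\begin{lemm}\label{inter}
There are a linear map $J:\sigma_c\to\sigma$ commuting with translations, and a
constant $\kappa\in L$, such that:
\begin{itemize}
\item[(i)] $\sigma=\sigma_c\oplus L\cdot Je$;
\item[(ii)] $Jt^n=u^nt^n(J+n\kappa)$ for all $n\geq0$;
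\item[(iii)] if $\zeta^{p^\ell}\neq1$, then $J(\zeta^ze)=c_\zeta\,\zeta^ze$ for
some $c_\zeta\in\Qpbar$.
\end{itemize}
\end{lemm}

\begin{proof}
Give $\Zp$ Haar measure $1$ and put
\[
(J_0f)(z)=\int_{\Qp}\chi(x)\bigl(f(z-x)-\one_{\Zp}(x)f(z)\bigr)\,dx .
\]
The integrand is locally constant with compact support in $\Qp^\times$, so this is
a finite sum. The map $J_0$ commutes with translations, so $J_0f$ is locally
constant. For $z$ outside the support of $f$ we have
\begin{equation}\label{far}
(J_0f)(z)=\int_{\Qp}\chi(z-x)f(x)\,dx,
\end{equation}
which equals $\chi(z)\int f$ for large $|z|$. Thus $J_0f\in\sigma$, and (i) holds
for $J_0$.

Let $f=\zeta^ze$ with $\zeta^{p^\ell}\neq1$. For $z\notin\Zp$, the function
$x\mapsto\chi(z-x)$ on $\Zp$ is invariant under $p^\ell\Zp$, so \eqref{far}
vanishes. Hence $J_0f$ is supported in $\Zp$. Since translation by $1$ multiplies
it by $\zeta$, it is a multiple of $f$. So (iii) holds for $J_0$.

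The substitution $x\mapsto px$ in the definition of $J_0$ gives
$J_0t=ut(J_0+\kappa_0)$, where $\kappa_0=-\int_{|x|=p}\chi(x)\,dx$. If $u=1$, take
$J=J_0$ and $\kappa=\kappa_0$. If $u\neq1$, take $J=J_0+u\kappa_0/(u-1)$ and
$\kappa=0$, so that $Jt=utJ$. In both cases (ii) follows by induction, and (i) and
(iii) are unaffected.
\end{proof}

We also write $J$ for $J\otimes1:\sigma_c\otimes W\to\pi$. It still commutes with
translations and satisfies (ii). Put
\[
\pi^+=\calP+J\calP .
\]
This subspace is stable under $\Lambda$, and under $t$ by (ii). By (i), every
element of $\pi$ is the sum of an element of $J\calP$ and a function with compact
support. Therefore
\begin{equation}\label{exhaust}
\pi=\bigcup_{n\geq0}t^{-n}\pi^+ .
\end{equation}

\subsection{The determinant}

Let $D$ be the $\Lambda_L$-module of linear forms on $\pi^+$ which are bounded for
$\|\cdot\|$. Its unit ball $D^0$ is a $\Lambda$-module. We show in this paragraph
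that $D^0$ is finitely generated, and that $D$ does not change when $\|\cdot\|$ is
replaced by another invariant norm.

\begin{prop}\label{det}
There is a $\Lambda_L$-bilinear map $\Delta:D\times D\to\Lambda_L$ such that:
\begin{itemize}
\item[(i)] $\Delta(D^0,D^0)\subset p^{-n_0}\Lambda$ for some integer $n_0$;
\item[(ii)] $\Delta(\mu_1,\mu_2)\,\mu=\Delta(\mu,\mu_2)\,\mu_1+
\Delta(\mu_1,\mu)\,\mu_2$ for all $\mu,\mu_1,\mu_2\in D$;
\item[(iii)] the value of $\Delta(\mu_1,\mu_2)$ at $T=1$ is
$p^{\ell h}\bigl(\mu_1(e)\mu_2(Je)-\mu_2(e)\mu_1(Je)\bigr)$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{affine} and Lemma \ref{inter}(ii),
\[
e_{x,j,n}=\lambda^{-n}\,t_{x,n}\,e_{0,j,0},\qquad
Je_{x,j,n}=(u/\lambda)^n\,t_{x,n}(J+n\kappa)\,e_{0,j,0}.
\]
Since $\val(\lambda)=r$ and $\val(\lambda/u)=s$, there is a constant $C$ such that
$\|e_{x,j,n}\|\leq Cp^{nr}$ and $\|Je_{x,j,n}\|\leq Cp^{ns}$. Let $\mu\in D$. As
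$r,s<h$, Lemma \ref{amice} attaches to the forms $\mu$ and $\mu\circ J$ on $\calP$
two series $F_\mu$ and $\Ft_\mu$ with
\[
\|F_\mu\|_r\leq p^rC\|\mu\|,\qquad \|\Ft_\mu\|_s\leq p^sC\|\mu\|.
\]
The map $\mu\mapsto(F_\mu,\Ft_\mu)$ is $\Lambda_L$-linear. It is injective by
\eqref{interp} and the definition of $\pi^+$.

If $\zeta^{p^\ell}\neq1$, then \eqref{interp} and Lemma \ref{inter}(iii) show that
$\Ft_\mu-c_\zeta F_\mu$ has a zero of multiplicity $\geq h$ at $\zeta$. The
constant $c_\zeta$ does not depend on $\mu$, so the same is true of the determinant
$F_{\mu_1}\Ft_{\mu_2}-F_{\mu_2}\Ft_{\mu_1}$. After multiplication by
$\omega_\ell^h$, this determinant has a zero of multiplicity $\geq h$ at every
$\zeta$. Moreover it is of order $r+s=h$. By Lemma \ref{division},
\[
\Delta(\mu_1,\mu_2)=\Bigl(\frac{\omega_\ell}{\log T}\Bigr)^{h}
\bigl(F_{\mu_1}\Ft_{\mu_2}-F_{\mu_2}\Ft_{\mu_1}\bigr)
\]
lies in $\Lambda_L$, with coefficients bounded by $p^{2h}C^2\|\mu_1\|\,\|\mu_2\|$.
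This proves (i). Assertion (ii) is Cramer's rule for the vectors
$(F_\mu,\Ft_\mu)$, and (iii) follows from \eqref{interp} with $\zeta=1$ and $j=0$.
\end{proof}

\begin{theo}\label{main}
\leavevmode
\begin{itemize}
\item[(i)] The $\Lambda$-module $D^0$ is finitely generated.
\item[(ii)] If $\|\cdot\|'$ is any $G$-invariant norm on $\pi$, then every
$\mu\in D$ is bounded for $\|\cdot\|'$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\|\cdot\|'$ be a $G$-invariant norm; one exists by Theorem \ref{nonzero}. The
forms on $\pi^+$ which are bounded for $\|\cdot\|'$ make up a $\Lambda_L$-submodule
$D'$ of $D$. The vectors $e$ and $Je$ are linearly independent. By Hahn--Banach,
there are $\mu_1,\mu_2\in D'$ whose values on $(e,Je)$ are $(1,0)$ and $(0,1)$. By
Proposition \ref{det}(iii), $\delta=\Delta(\mu_1,\mu_2)$ does not vanish at $T=1$.

The module $D$ embeds in $\calR\times\calR$, so it is torsion-free. By Proposition
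\ref{det}(i) and (ii), the map $\mu\mapsto(\Delta(\mu,\mu_2),\Delta(\mu_1,\mu))$
therefore embeds $D^0$ in $(p^{-n_0}\Lambda)^2$. Since $\Lambda$ is noetherian,
this proves (i).

By Proposition \ref{det}(ii), $\delta$ kills the finitely generated
$\Lambda_L$-module $D/D'$. By Weierstrass preparation, $D/D'$ is then
finite-dimensional over $L$, and every eigenvalue $\xi\in\Qpbar$ of $T$ on it is a
zero of $\delta$ with $|\xi-1|<1$. In particular $1$ is not an eigenvalue.

Put $\psi(\mu)=\mu\circ t$. This operator preserves $D$ and $D'$. It is surjective
on $D$ by Hahn--Banach, because $t:\pi^+\to\pi^+$ is an isometric embedding. It is
therefore bijective on the finite-dimensional space $D/D'$. The relation $T^pt=tT$
on $\pi$ gives $\psi T^p=T\psi$, so $T^p$ and $T$ are conjugate on $D/D'$. If $\xi$
were an eigenvalue of $T$, all the $\xi^{p^n}$ would be eigenvalues too. They tend
to $1$ and lie in a finite set, so one of them would equal $1$. Hence $T$ has no
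eigenvalue, and $D/D'=0$.
\end{proof}

\subsection{Irreducibility and admissibility}

It remains to pass from $\pi^+$ to $\pi$. Together with Theorem \ref{nonzero},
Corollaries \ref{irred} and \ref{adm} prove the theorem of the introduction.

\begin{coro}\label{equiv}
Every $G$-invariant norm $\|\cdot\|'$ on $\pi$ is equivalent to $\|\cdot\|$.
\end{coro}

\begin{proof}
By Theorem \ref{main}, $D^0$ is generated over $\Lambda$ by finitely many forms,
each of them bounded for $\|\cdot\|'$. So there is a constant $C$ such that
$|\mu(f)|\leq C\|f\|'$ for all $\mu\in D^0$ and $f\in\pi^+$. By Hahn--Banach,
$\|f\|\leq C\|f\|'$ on $\pi^+$. Both norms are invariant under $t$, so this
inequality holds on $\pi$ by \eqref{exhaust}. The reverse comparison was noted in
\S\ref{def}.
\end{proof}

\begin{coro}\label{irred}
The representation $\BV$ is topologically irreducible.
\end{coro}

\begin{proof}
Let $B'$ be a proper closed $G$-stable subspace, and let $\|v\|'$ be the distance
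from $v\in\BV$ to $B'$. This is a nonzero continuous invariant seminorm, so it is
nonzero on the dense subspace $\pi$. By Lemma \ref{norm} and Corollary
\ref{equiv}, we have $\|v\|\leq C\|v\|'$ on $\pi$, and hence on $\BV$ by
continuity. Thus $B'=0$.
\end{proof}

\begin{coro}\label{adm}
The representation $\BV$ is admissible.
\end{coro}

\begin{proof}
Let $M$ be the unit ball of the dual of $\BV$, and let $M_1\subset M$ consist of
the forms which vanish on $\calP$. Then $M/M_1$ is a subquotient of $D^0$, so it is
finitely generated over $\Lambda=\OL[[N_0]]$. Applying $w$, we see that $M/wM_1$ is
finitely generated over the noetherian ring $\OL[[N_1]]$, where
$N_1=wN_0w^{-1}=\smat10{p\Zp}1$.

The group $N_1$ preserves $\Zp$, hence $\calP$ and $M_1$. Since
$\pi=\calP\oplus w\calP$, the module $M_1$ injects into $M/wM_1$, and so it is
finitely generated over $\OL[[N_1]]$. Generators of $M_1$, together with lifts of
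generators of $M/M_1$, generate $M$ over $\OL[[K]]$.
\end{proof}

\end{document}
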